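\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\Haus}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\W}{\mathbf W}
\newcommand{\D}{\mathbf D}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\numberwithin{equation}{section}

\begin{document}

\title[Mobile sampling along spline curves]{A necessary and sufficient condition for mobile sampling along spline curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a spline trajectory in $\R^d$ is a sampling set for bandlimited functions exactly when the union of the convex hulls of its arcs is. Consequently, uniformly twisted splines with bounded gaps sample every bandwidth, however small their path density. We also give a density condition, with the sharp constant, that applies to arbitrary subsets of $\R^d$.
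\end{abstract}

\maketitle

\section{Introduction}

Fix a convex body $K\subset\R^d$, $d\geq2$, and let $\PW_p(K)$ consist of the functions in $L^p(\R^d)$ whose Fourier transform is supported in $K$. The mobile sampling problem of Unnikrishnan and Vetterli \cite{UV1,UV2} asks which curves $\Gamma$ satisfy
\begin{equation}\label{mobile}
\int_{\R^d}|f|^p\,dm_d\leq C\int_\Gamma|f|^p\,d\Haus^1\quad\text{for all }f\in\PW_p(K).
\end{equation}
Following Beurling \cite{Beu}, we call an arbitrary set $E$ a \emph{sampling set for $K$} if
$$\|f\|_\infty\leq C\sup_E|f|\quad\text{for all }f\in\PW_\infty(K).$$
Under mild assumptions on the curve, the two notions agree up to an arbitrarily small change of $K$ \cite[Section 6]{RUZ}.

Exact answers are known for particular configurations: parallel lines \cite{UV1,GRUV,RUZ}, planar spirals \cite{JNR}, and dilates of a convex curve or translates of a circle \cite{RUZ}. For hypersurfaces there is a general criterion, due to Jaye and Mitkovski \cite{JM}, whose sharp form was found by Jaye, Mitkovski and Vempati \cite{JMV}. For symmetric $K$, a regular hypersurface is a sampling set as soon as its lower surface density exceeds $A_d\W(K)$. Here $\W(K)$ is the mean width and
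$$A_d=\frac d2\frac{\omega_d}{\omega_{d-1}}.$$

Sensors, however, move along curves, and for $d\geq3$ length alone decides nothing. No path density is sufficient, because arbitrarily long curves can be drawn on the zero set of a bandlimited function (cf. \cite{JM}). No fixed positive path density is necessary either \cite{GRUV}. A criterion for curves therefore has to use their shape.

We give such a criterion for splines. A \emph{spline family} $\XX$ is a countable collection of polynomial maps $\gamma:[0,1]\to\R^d$ whose degrees are bounded and whose images, the \emph{arcs}, have bounded diameters. Nothing is assumed about how the arcs are placed or joined. Set
$$\Gamma(\XX)=\bigcup_{\gamma\in\XX}\gamma([0,1]),\qquad \co(\XX)=\bigcup_{\gamma\in\XX}\operatorname{conv}\gamma([0,1]).$$

\begin{thm}\label{main}
Let $K\subset\R^d$ be a convex body and $\XX$ a spline family. Then $\Gamma(\XX)$ is a sampling set for $K$ if and only if $\co(\XX)$ is a sampling set for $K$.

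If this is the case and the diameters of the arcs are bounded from below, then \eqref{mobile} holds with $\Gamma=\Gamma(\XX)$ for every $1\leq p<\infty$.
\end{thm}

Thus an arc that spans $k$ dimensions is worth as much as a flat $k$-dimensional patch. When $k=d$, the Nyquist threshold disappears.

\begin{thm}\label{twisted}
Fix $m\in\mathbb N$ and $L,v>0$. Let $\Gamma\subset\R^d$ be a Borel set. Suppose that every ball of radius $L$ contains a polynomial arc of degree at most $m$ which lies in $\Gamma$ and whose convex hull has volume at least $v$. Then $\Gamma$ is a sampling set for \emph{every} convex body $K$, with a constant depending only on $d,m,L,v$ and $K$. Moreover, \eqref{mobile} holds for every $1\leq p<\infty$.
\end{thm}

For a cubic arc in $\R^3$, the convex hull has positive volume precisely when the torsion is non-zero. The closest earlier result that we know is the theorem of Rashkovskii, Ulanovskii and Zlotnikov \cite{RUZ} that the translates of one circle by a separated set of positive lower density in the plane sample every bandwidth. In Theorem \ref{twisted} the dimension is arbitrary and no two arcs need have the same shape. Both theorems above are false for real-analytic arcs, and for polynomial arcs of unbounded degree (Section \ref{sharpsec}).

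When the arcs span fewer than $d$ dimensions, or are not polynomial, one needs a density condition for sets that are not hypersurfaces. For any $E\subset\R^d$ and $s>0$, define
$$\D_s^-(E)=\liminf_{R\to\infty}\inf_{x\in\R^d}\frac1{m_d(B(x,R))}\int_{B(x,R)}\frac{e^{-\dist(y,E)^2/2s}}{\sqrt{2\pi s}}\,dm_d(y).$$
For a hypersurface of positive reach, this tends to the lower surface density as $s\to0$.

\begin{thm}\label{density}
Let $K\subset\R^d$ be a convex body and $E\subset\R^d$ any set. If
$$\D_s^-(E)>A_d\W(K)\quad\text{for some }s>0,$$
then $E$ is a sampling set for $K$.
\end{thm}

The constant is that of \cite{JMV}. It remains sharp even if $E$ is required to be a union of lines or a discrete set. Taking $s=r^2$, we see that $E$ is a sampling set if its $r$-neighborhood has lower volume density greater than $\sqrt{2\pi e}\,r A_d\W(K)$. Conditions on separated sets in this spirit, with other constants, go back to Ronkin \cite{Ro} and Berndtsson \cite{BB}. Theorem \ref{density} may be applied to a curve itself or, for a spline, to the larger set $\co(\XX)$.

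The main tool behind Theorem \ref{main} is Proposition \ref{axlin}: the zero set of a stationary bandlimited function cannot contain a polynomial curve without containing its affine span. This is an analogue of the Ax--Lindemann theorem for exponential polynomials \cite{Ax}. As in the approach of Pila and Zannier \cite{PZ} to that theorem, we show that there would otherwise be too many curves. Here there is no period lattice, and the count is made with an invariant measure and B\'ezout's theorem.

Our arguments use compactness and give no explicit sampling constants. We do not know whether Proposition \ref{axlin} extends to all algebraic curves.

\section{Notation}

We write $m_d$ for Lebesgue measure, $\omega_d$ for the volume of the unit ball, and $Z(f)$ for the zero set of $f$ in $\R^d$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dm_d(x)$, and its support is the spectrum of $f$.

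A convex body $K$ is a compact convex set with non-empty interior. Put $K_\eps=K+\overline{B(0,\eps)}$ and $h_K(y)=\max_{\xi\in K}\langle\xi,y\rangle$. The mean width $\W(K)$ is twice the average of $h_K$ over the unit sphere. If $\nu$ is the standard Gaussian measure on $\R^d$, polar coordinates give
\begin{equation}\label{width}
A_d\W(K)=\sqrt{2\pi}\int_{\R^d}h_K\,d\nu.
\end{equation}

The closed unit ball of $\PW_\infty(K)$ is compact for locally uniform convergence of functions and their derivatives. If the spectrum of $f$ lies in $\overline{B(0,\sigma)}$, then $\|\partial_uf\|_\infty\leq2\pi\sigma\|f\|_\infty$ for unit vectors $u$ (Bernstein's inequality). See \cite{OU} for these facts. We let $X_\sigma$ denote the compact space of real-valued $g\in\PW_\infty(\overline{B(0,\sigma)})$ with $\|g\|_\infty\leq1$.

For $E\subset\R^d$, let $\NN(E)$ be the class of continuous functions $g$ such that
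$$\inf_{x\in\R^d}\sup\{|g(y)|:y\in E-x,\ |y|\leq R\}=0\quad\text{for every }R>0,$$
where $\sup\emptyset=0$. Equivalently, there is a sequence $(x_n)$ such that $g$ vanishes at all \emph{limit points} of $E-x_n$, that is, at all points $\lim_ky_k$ with $y_k\in E-x_{n_k}$ and $n_k\to\infty$. The first description shows that $\NN(E)$ is translation invariant and closed under locally uniform convergence. The second shows that if $g\in\NN(E)$, then every continuous function vanishing on $Z(g)$ belongs to $\NN(E)$.

Finally, let $S$ be a convex body. Denote by $\kappa_z$, $z\in\C^d$, the reproducing kernels of $\PW_2(S)$. Let $\Omega(S)$ be the set of operators $0\leq T\leq I$ on $\PW_2(S)$. It is compact and metrizable in the weak operator topology, and translations act on it continuously by conjugation. If $(e_j)$ is an orthonormal basis and $F_j=T^{1/2}e_j$, put
\begin{equation}\label{bT}
b_T(z)=\langle T\kappa_z,\kappa_z\rangle=\sum_j|F_j(z)|^2.
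\end{equation}
Then
\begin{equation}\label{bgrowth}
b_T(x+iy)\leq\|\kappa_{x+iy}\|^2\leq m_d(S)e^{4\pi h_S(-y)}.
\end{equation}
On $\R^d$, the function $b_T$ has spectrum in $S-S$. Hence $T\mapsto b_T/m_d(S)$ is a continuous map from $\Omega(S)$ to some $X_\sigma$, and it commutes with translations.

\section{The proof of Theorem \ref{main}}

\subsection{The main propositions}
The central step is the following rigidity property.

\begin{prop}\label{axlin}
Let $\PP$ be a translation invariant Borel probability measure on $X_\sigma$. Then $\PP$-almost every $g$ has the following property: if $g$ vanishes on the image of a polynomial map $\R\to\R^d$, then $g$ vanishes on the affine span of that image.
\end{prop}

Stationarity is essential, since any polynomial times a bandlimited Schwartz function is bounded and bandlimited. A function that obstructs sampling may well decay at infinity, in which case averaging its translates produces only the zero function. The next proposition avoids this by averaging a whole space of such functions.

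\begin{prop}\label{stationary}
Suppose that $E$ is not a sampling set for $K$, and let $\eps>0$. There is a translation invariant Borel probability measure on $\Omega(K_\eps)$ for which, almost surely, $T\neq0$ and $b_T\in\NN(E)$.
\end{prop}

We also need Beurling's weak limit criterion \cite{Beu}, together with the standard passage to $L^p$ \cite{OU,JM}.

\begin{lem}\label{beurling}
For a set $E$ and a convex body $K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E$ is a sampling set for $K$;
\item[(b)] $\NN(E)\cap\PW_\infty(K)=\{0\}$;
\item[(c)] $\NN(E)\cap\PW_\infty(K_\eps)=\{0\}$ for some $\eps>0$.
\end{enumerate}
Suppose that they hold, and that $\mu$ is a $\sigma$-finite Borel measure with $\inf_{x\in E}\mu(B(x,r))>0$ for every $r>0$. Then $\int|f|^pdm_d\leq C\int|f|^pd\mu$ for all $f\in\PW_p(K)$, $1\leq p<\infty$.
\end{lem}

\begin{proof}
If (a) fails, there are $f_n\in\PW_\infty(K)$ and $x_n\in\R^d$ with $\|f_n\|_\infty=1$, $|f_n(x_n)|\geq1/2$ and $\sup_E|f_n|\to0$. Any limit of $f_n(\cdot+x_n)$ violates (b). If (c) fails, the same normalization applied to non-zero functions in $\NN(E)\cap\PW_\infty(K_{1/n})$ also gives a limit violating (b). Clearly (c) implies (b).

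Now assume (a), and let $f\in\NN(E)\cap\PW_\infty(K)$, with associated sequence $(x_n)$. A Schwartz function $F$ with spectrum in $K$ satisfies $\|F\|_\infty\leq C\sup_{E-x_n}|F|$ for all $n$, so $\|F\|_\infty\leq C\sup_{Z(f)}|F|$. By the Hahn--Banach theorem, for each $y$ there is a finite complex measure $\lambda$ on $Z(f)$ with $F(y)=\int F\,d\lambda$ for all such $F$. Take $F(x)=f((1-\delta)x)h(\delta x)$, where $h$ is a Schwartz function with spectrum in $K$ and $h(0)=1$. Letting $\delta\to0$ gives $f(y)=\int f\,d\lambda=0$. This proves (b).

For the last assertion, (c) shows that $E$ is a sampling set for some $K_\eps$. By Bernstein's inequality, every $F\in\PW_\infty(K_\eps)$ satisfies $|F|\geq c\|F\|_\infty$ on a ball of fixed radius centered on $E$. Hence $\|F\|_\infty^p\leq C\int|F|^pd\mu$. Apply this to $F=f\,h(\cdot-x)$, where $h$ is now a Schwartz function with spectrum in $B(0,\eps)$ and $h(0)=1$, and integrate in $x$.
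\end{proof}

We first deduce the two theorems on splines, and then prove the propositions.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Gamma=\Gamma(\XX)$. One implication is trivial, as $\Gamma\subset\co(\XX)$. Suppose that $\Gamma$ is not a sampling set for $K$, and fix $\eps>0$. Apply Proposition \ref{axlin} to the law of $b_T/m_d(K_\eps)$ under the measure of Proposition \ref{stationary}. We obtain $T\neq0$ in $\Omega(K_\eps)$ such that $b_T\in\NN(\Gamma)$ and $b_T$ has the property in Proposition \ref{axlin}. Choose $(x_n)$ so that $b_T$ vanishes at the limit points of $\Gamma-x_n$.

Let $y$ be a limit point of $\co(\XX)-x_n$. Along a subsequence, $y=\lim y_n$ with $y_n\in\operatorname{conv}\gamma_n([0,1])-x_n$ and $\gamma_n\in\XX$. The maps $\gamma_n-x_n$ are uniformly bounded on $[0,1]$ and have bounded degree. A further subsequence therefore converges to a polynomial map $\gamma$, and $y\in\operatorname{conv}\gamma([0,1])$. The function $b_T$ vanishes on $\gamma([0,1])$, hence on $\gamma(\R)$ by analyticity, hence on the affine span of $\gamma(\R)$. In particular $b_T(y)=0$.

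Thus $b_T\in\NN(\co(\XX))$. Some $F_j$ in \eqref{bT} is non-zero, and it vanishes on $Z(b_T)$. It is therefore a non-zero element of $\NN(\co(\XX))\cap\PW_\infty(K_\eps)$. Since $\eps$ was arbitrary, Lemma \ref{beurling} shows that $\co(\XX)$ is not a sampling set for $K$.

If all arcs have diameter at least $\ell$, then $\Haus^1(\Gamma\cap B(x,r))\geq\min(r,\ell/2)$ for $x\in\Gamma$. So \eqref{mobile} follows from Lemma \ref{beurling}.
\end{proof}

The same proof allows each convex hull to be dilated about $\gamma(0)$ by a fixed factor. It also gives the equivalence for polynomial patches $[0,1]^k\to\R^d$ in place of arcs. Indeed, any finitely many points of a patch lie on a polynomial curve inside the image of $\R^k$.

\begin{proof}[Proof of Theorem \ref{twisted}]
Let $\XX$ consist of one arc as in the hypothesis from each ball $B(n,L)$, $n\in\Z^d$. Each convex hull contains a ball of radius $r(d,L,v)>0$. So every function in $\NN(\co(\XX))$ vanishes on a ball, and is zero if it is analytic. By Lemma \ref{beurling}, $\co(\XX)$ is a sampling set for every $K$, and Theorem \ref{main} applies.

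If the sampling constants were not uniform, there would be sets $\Gamma_n$ satisfying the hypothesis and $f_n\in\PW_\infty(K)$ with $\|f_n\|_\infty=1$, $|f_n(0)|\geq1/2$ and $\sup_{\Gamma_n}|f_n|\to0$. A limit $f\neq0$ of the $f_n$ vanishes on the limits of the arcs. Then $Z(f)$ satisfies the hypothesis with $L+1$ in place of $L$, and so is a sampling set for $K$, which is absurd.
\end{proof}

\subsection{The proof of Proposition \ref{stationary}}
We use two known estimates. First, if $f$ is bandlimited, $\|f\|_\infty\leq1$ and $|f(0)|\geq1/2$, then Ronkin's estimate (see \cite[Lemma 4.4]{JM}) gives
\begin{equation}\label{ronkin}
\int_{B(0,R)}\log\frac1{|f|}\,dm_d=o(R^{d+1})\quad\text{as }R\to\infty.
\end{equation}
Second, if $P$ is a polynomial of degree at most $n$ with $\sup_{B(0,\rho)}|P|=1$, then
\begin{equation}\label{remez}
\int_{B(0,\rho)}\log\frac1{|P|}\,dm_d\leq C_d\rho^dn,\qquad |P(x)|\leq\Bigl(\frac{2|x|}\rho\Bigr)^n\text{ for }|x|\geq\rho.
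\end{equation}
These follow from the Remez inequality of Brudnyi and Ganzburg \cite{BG}, applied to $|P|^2$, and from the Bernstein--Walsh inequality on lines through the origin.

By Lemma \ref{beurling}, there is $f\in\NN(E)\cap\PW_\infty(K)$ with $\|f\|_\infty\leq1$ and $|f(0)|\geq1/2$. Let $T_0$ be the orthogonal projection onto the subspace $H$ of functions in $\PW_2(K_\eps)$ that vanish on $Z(f)$. Then $b_{T_0}$ vanishes on $Z(f)$, so $b_{T_0}\in\NN(E)$. We claim that
\begin{equation}\label{posmean}
\limsup_{R\to\infty}R^{-d}\int_{B(0,R)}b_{T_0}\,dm_d>0.
\end{equation}
The proof is a dimension count in the manner of Landau \cite{Lan}.

Fix a Schwartz function $\phi$ with spectrum in $B(0,\eps/2)$ and $\phi(0)=1$. Choose $\rho,M>0$ such that $|\phi|\geq1/2$ on $B(0,\rho)$ and $|\phi(x)|\leq M/|x|$ for $x\neq0$. The functions
$$F(x)=f(x)P(x/n)\phi(x/n)^{2n},\qquad\deg P\leq n,$$
form a subspace $H_n\subset H$ of dimension $\binom{n+d}d$. Normalize $P$ as in \eqref{remez}. By \eqref{ronkin} and \eqref{remez}, the average of $\log|F|$ over $B(0,\rho n)$ is at least $-Cn$. Jensen's inequality then gives
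$$\int_{B(0,\rho n)}|F|^2dm_d\geq n^de^{-C_1n},$$
with $C_1$ independent of $n$ and $P$. On the other hand, for $\Lambda\geq\rho$ and $2n>d$,
$$\int_{|x|>\Lambda n}|F|^2dm_d\leq n^d\int_{|x|>\Lambda}\Bigl(\frac{2M^2}{\rho|x|}\Bigr)^{2n}dm_d\leq d\omega_d(\Lambda n)^d\Bigl(\frac{2M^2}{\rho\Lambda}\Bigr)^{2n}.$$
Fix $\Lambda$ so large that $(2M^2/\rho\Lambda)^2\leq e^{-C_1-1}$. For large $n$, every $F\in H_n$ then has at least half of $\|F\|_2^2$ in $B(0,\Lambda n)$. Summing over an orthonormal basis of $H_n$, we get
$$\int_{B(0,\Lambda n)}b_{T_0}\,dm_d\geq\frac12\binom{n+d}d,$$
which proves \eqref{posmean}.

Now average the point masses at the translates of $T_0$ over balls $B(0,R)$, and take a weak limit along a sequence of radii realizing \eqref{posmean}. This gives an invariant probability measure on the closure of the orbit of $T_0$, under which $b_T(0)$ has positive mean. Every $T$ in that closure satisfies $b_T\in\NN(E)$. Conditioning on the invariant event $T\neq0$ finishes the proof. \qed

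\subsection{A B\'ezout estimate}
Fix $m\geq1$, and let $\mathcal P\cong\R^{md}$ be the space of polynomial maps $\gamma(t)=\gamma_1t+\dots+\gamma_mt^m$. We work in $\R^N=\R^d\times\R\times\mathcal P$, and write
$$q=(x,t,\gamma),\qquad a(q)=x-\gamma(t).$$
Thus $q$ describes the curve $a(q)+\gamma(\cdot)$, marked at the point $x$ that it reaches at time $t$.

Let $\mathcal A$ be the ring of polynomials with rational coefficients in $t$, the coordinates of $\gamma$, and the symbols $\partial^\alpha g(x)$. Substituting a smooth function $g$ turns $G\in\mathcal A$ into a function $G[g]$ on $\R^N$. The ring $\mathcal A$ is countable and closed under all partial derivatives in $q$. The variable $x$ enters only through $g$.

Suppose that $G\in\mathcal A^c$, where $1\leq c<N$. Let $\pi:\R^N\to\R^{N-c}$ be a map that lists some of the coordinates of $x$ and of $\gamma$. Put $J_g=\det D(G[g],\pi)$. For $r>0$ define
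\begin{multline*}
\Psi_{G,\pi,r}(g)=\int_{\R^{N-c}}\card\bigl\{q:\ G[g](q)=0,\ \pi(q)=\xi,\ J_g(q)\neq0,\\
|\gamma|\leq r,\ a(q)\in[-r,r]^d\bigr\}\,d\xi.
\end{multline*}
It is important that there is no restriction on $t$.

\begin{lem}\label{bezout}
If $\PP$ is a translation invariant Borel probability measure on $X_\sigma$, then $\EE\,\Psi_{G,\pi,r}<\infty$.
\end{lem}

\begin{proof}
For $\eta>0$ and a closed cube $Q$, let $n_\eta(g,Q,\xi)$ be the number of points $q$ with
$$G[g](q)=0,\quad\pi(q)=\xi,\quad|J_g(q)|\geq\eta,\quad|t|\leq1/\eta,\quad|\gamma|\leq r,\quad a(q)\in Q.$$
By Bernstein's inequality, $G[g]$ is bounded in $C^2$ on $\{|t|\leq1/\eta+1,\ |\gamma|\leq r+1\}$, uniformly in $x$ and in $g\in X_\sigma$. The inverse function theorem therefore provides $\rho,\delta\in(0,1)$, depending on $\eta$ but not on $g,Q,\xi$, with two properties. The balls $B(q,\rho)$ about the counted points are disjoint. And if $\widetilde G$ is within $\delta$ of $G[g]$ in $C^1(B(q,\rho))$, then the system $\widetilde G=0$, $\pi=\xi$ has a non-degenerate solution in $B(q,\rho)$. The first property also shows that $n_\eta$ is upper semicontinuous in $(g,\xi)$, and so Borel.

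Take $Q=[-R,R]^d$, with $R$ large in terms of $\eta$. In all of these balls, $x\in[-2R,2R]^d$. Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $n=\lceil C_0R\rceil$, where $C_0=12\pi\sigma\sqrt d$. By Bernstein's inequality, on $[-2R,2R]^d$ we have
$$|\partial^\alpha(g-P)|\leq(2\pi\sigma)^{|\alpha|}\frac{(4\pi\sigma\sqrt d\,R)^{n+1-|\alpha|}}{(n+1-|\alpha|)!}.$$
For each $\alpha$, this tends to $0$ as $R\to\infty$. So for large $R$, the number $n_\eta(g,Q,\xi)$ is at most the number of non-degenerate solutions of $G[P]=0$, $\pi=\xi$.

Suppose that $\pi$ lists $k$ coordinates of $x$, and let $D$ bound the total degrees of the components of $G$. Substituting $\pi=\xi$ leaves $c$ polynomial equations in $c$ unknowns. They have degree at most $Dn$ in the $d-k$ remaining coordinates of $x$, and degree at most $D$ in the other unknowns. By the multihomogeneous B\'ezout theorem \cite{MS}, such a system has at most
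$$\binom c{d-k}(Dn)^{d-k}D^{c-d+k}$$
isolated solutions. Also, $n_\eta(g,Q,\xi)=0$ for $\xi$ outside a set of measure $(4R)^k(2r)^{N-c-k}$. Consequently
$$\int n_\eta(g,[-R,R]^d,\xi)\,d\xi\leq CR^d$$
for all $g\in X_\sigma$ and all $R\geq R_0(\eta)$, where $C$ \emph{does not depend on $\eta$}.

Translating $g$ translates the solutions in $x$ and shifts $\xi$. Hence $\EE\int n_\eta(g,Q,\xi)\,d\xi$ is the same for all translates of a cube $Q$. For large $R$, the cube $[-R,R]^d$ contains at least $(R/2r)^d$ disjoint translates of $[-r,r]^d$. Therefore
$$\EE\int n_\eta(g,[-r,r]^d,\xi)\,d\xi\leq C(2r)^d.$$
The lemma follows by monotone convergence as $\eta\to0$.
\end{proof}

\subsection{The proof of Proposition \ref{axlin}}
There are countably many choices of $m$, $G$, $\pi$ and $r\in\mathbb N$. By Lemma \ref{bezout}, for almost every $g$ all the corresponding numbers $\Psi_{G,\pi,r}(g)$ are finite. Fix such a $g$, and write $G$ for $G[g]$.

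Call $(a,\gamma)\in\R^d\times\mathcal P$ a \emph{zero curve} if $g(a+\gamma(t))=0$ for all $t$. Call it \emph{bad} if, in addition, $g$ does not vanish identically on $a+V_\gamma$, where $V_\gamma=\operatorname{span}\{\gamma_1,\dots,\gamma_m\}$. The set $\mathcal B$ of bad curves is relatively open in the set of zero curves. We suppose that $\mathcal B\neq\emptyset$ for some $m$, and find an infinite $\Psi_{G,\pi,r}(g)$.

\smallskip\noindent\emph{Step 1: a maximal family of bad curves.}
Let $e\geq0$ be the largest dimension of a real-analytic submanifold of $\R^d\times\mathcal P$ contained in $\mathcal B$, and put
$$\widetilde{\mathcal B}=\{q\in\R^N:(a(q),\gamma)\in\mathcal B\}.$$
The analytic diffeomorphism $q\mapsto(a(q),\gamma,t)$ takes $\widetilde{\mathcal B}$ to $\mathcal B\times\R$. By the constant rank theorem, $\widetilde{\mathcal B}$ therefore contains no analytic submanifold of dimension greater than $e+1$.

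Take an $e$-dimensional analytic submanifold contained in $\mathcal B$, and a point where its projection to $\mathcal P$ has maximal rank, say $l$. Near that point, the constant rank theorem gives an analytic parametrization
$$\theta=(\theta',\theta'')\mapsto(a_\theta,\gamma_\theta)\in\mathcal B,$$
defined on a product of balls $U\subset\R^{e-l}\times\R^l$ and with bounded image. We can arrange that $\gamma_\theta$ depends only on $\theta''$, and that $\theta''$ consists of $l$ of the coordinates of $\gamma_\theta$. (If $e=0$, then $U$ is a point.) The map
$$\psi(\theta,t)=(a_\theta+\gamma_\theta(t),\,t,\,\gamma_\theta)$$
embeds $U\times\R$ as a connected analytic submanifold $M\subset\widetilde{\mathcal B}$ of dimension $e+1$.

\smallskip\noindent\emph{Step 2: equations for the family.}
We claim that there are $c=N-e-1$ elements of $\mathcal A$ that vanish on $M$ and have linearly independent gradients at some point of $M$. The argument is a device familiar from the work of Wilkie \cite{Wi}.

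Let $\mathcal I$ be the set of elements of $\mathcal A$ that vanish on $M$. Let $c$ be the largest number of elements of $\mathcal I$ with independent gradients at some point of $M$. Suppose that $G=(G_1,\dots,G_c)$ achieves this at $q^*\in M$. The gradients are normal to $M$, so $c\leq N-e-1$.

Near $q^*$, the set $\{G=0\}$ is a connected analytic manifold $\Sigma$ of dimension $N-c$. Number the coordinates so that $\det\partial(G_1,\dots,G_c)/\partial(q_1,\dots,q_c)\neq0$ on $\Sigma$. For $j>c$ define a vector field by
$$D_jF=\det\frac{\partial(G_1,\dots,G_c,F)}{\partial(q_1,\dots,q_c,q_j)}.$$
These $N-c$ fields annihilate each $G_i$ and are independent on $\Sigma$, so they span its tangent spaces. They map $\mathcal A$ into itself. By the maximality of $c$, they also map $\mathcal I$ into itself. Hence the restriction to $\Sigma$ of any $F\in\mathcal I$ vanishes to infinite order at $q^*$, and so vanishes identically.

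Apply this to the functions
$$\frac{\partial^j}{\partial s^j}\Big|_{s=0}g\bigl(x+\gamma(t+s)-\gamma(t)\bigr),\qquad j\geq0,$$
all of which belong to $\mathcal I$. We find that $(a(q),\gamma)$ is a zero curve for every $q\in\Sigma$. It is bad when $q$ is close to $q^*$. By Step 1, $N-c\leq e+1$, and the claim is proved.

Since $M$ is connected and $G$ is analytic, $DG$ has rank $c$ at $\psi(\theta,t)$ for almost every $(\theta,t)\in U\times\R$. At such points, $\ker DG$ is the tangent space of $M$.

\smallskip\noindent\emph{Step 3: the family sweeps out infinite volume.}
Fix $\theta''$, and with it $\gamma=\gamma_\theta$. As $\theta'$ varies, $a_\theta$ describes an $(e-l)$-dimensional submanifold $Y\subset Z(g)$. The vectors $\gamma'(t)$, $t\in\R$, span $V_\gamma$. If all of them were tangent to $Y$ at all of its points, then $Y$ would contain a neighborhood of $a_\theta$ in $a_\theta+V_\gamma$. Then $g$ would vanish on $a_\theta+V_\gamma$ by analyticity, although $(a_\theta,\gamma)$ is bad.

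So at some $(\theta_0,t_0)$, the columns of the $d\times(e-l+1)$ matrix
$$\bigl[\partial_{\theta'}a_\theta,\ \gamma_\theta'(t)\bigr]$$
are linearly independent. Choose $e-l+1$ rows that give a non-zero minor there, and call this minor $j(\theta,t)$. Let $\pi$ list the corresponding coordinates of $x$, followed by the $l$ coordinates of $\gamma$ that make up $\theta''$. The differential of $\pi\circ\psi:U\times\R\to\R^{e+1}$ is block triangular, with determinant $\pm j(\theta,t)$.

For all $\theta$ near $\theta_0$, the function $j(\theta,\cdot)$ is a non-zero \emph{polynomial}. Therefore
$$\int_U\int_\R|j(\theta,t)|\,dt\,d\theta=\infty.$$
At the points where $j\neq0$ and $DG$ has rank $c$, the map $\pi$ is injective on $\ker DG$, so $J_g\neq0$. Moreover $\psi$ is injective, and $a(\psi(\theta,t))=a_\theta$ and $\gamma_\theta$ are bounded. For a large integer $r$, the area formula now yields
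$$\Psi_{G,\pi,r}(g)\geq\int_U\int_\R|j(\theta,t)|\,dt\,d\theta=\infty.$$
This contradicts the choice of $g$. \qed

\section{The proof of Theorem \ref{density}}

The main ingredient is a Harnack inequality for plurisubharmonic functions. It is a flat-space form of the Li--Yau--Hamilton inequality for positive $(1,1)$-forms (see Ni \cite{Ni}). It is also closely related to the area bound of Brendle and Hung \cite{BH} and to Zhu's moving-centre monotonicity formula \cite{Zhu}. We include the short proof. Let $p_s(\zeta)=(2\pi s)^{-d}e^{-|\zeta|^2/2s}$ for $\zeta\in\C^d$.

\begin{lem}\label{harnack}
Let $u$ be a continuous plurisubharmonic function on $\C^d$ with $|u(z)|\leq C(1+|z|)$. Put $U(z,s)=u*p_s(z)$ and $w=2s\,\partial_sU=s\Delta U\geq0$. Then
$$w(z,s)\geq w(a,s')\exp\Bigl(-\frac{|z-a|^2}{2(s-s')}\Bigr)\quad\text{for }a,z\in\C^d\text{ and }0<s'<s.$$
\end{lem}

\begin{proof}
The tempered measures $\mu_{jk}=4\partial_j\bar\partial_ku$ form a positive semidefinite matrix with trace $\Delta u$. For fixed $(z,s)$, write $\zeta=z-z'$, where $z'$ is the variable of integration, and put
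$$Q=\sum_{j,k}\int\zeta_j\bar\zeta_k\,p_s(\zeta)\,d\mu_{jk}(z')\geq0.$$
We have $\Delta^2U=4\sum_{j,k}\bar\partial_j\partial_k(\mu_{jk}*p_s)$ and
$$\bar\partial_j\partial_kp_s=\Bigl(\frac{\zeta_j\bar\zeta_k}{4s^2}-\frac{\delta_{jk}}{2s}\Bigr)p_s.$$
It follows that $\partial_sw=\frac ws+\frac s2\Delta^2U=\frac Q{2s}$.

Similarly, $\partial_jw=s\sum_k\partial_k(\mu_{jk}*p_s)$. The real derivative of $w$ in the direction $v\in\C^d$ is therefore
$$D_vw=-\operatorname{Re}\sum_{j,k}\int v_j\bar\zeta_k\,p_s(\zeta)\,d\mu_{jk}(z').$$
By the Cauchy--Schwarz inequality,
$$|D_vw|\leq Q^{1/2}\Bigl(\frac{|v|^2w}s\Bigr)^{1/2}\leq\frac Q{2s}+\frac{|v|^2w}2.$$
Thus $\partial_sw+D_vw\geq-|v|^2w/2$. Take $v=(z-a)/(s-s')$ and integrate along the segment from $(a,s')$ to $(z,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Multiplying all functions by a fixed exponential, we may assume that $0\in K$. Suppose that $E$ is not a sampling set for $K$. Fix $s,\eps>0$, put $S=K_\eps$, and let $\EE$ denote the expectation for the measure of Proposition \ref{stationary}. We will show that
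\begin{equation}\label{chain}
\sqrt{2\pi s}\,\D_s^-(E)\leq\EE\,e^{-\dist(0,Z(b_T))^2/2s}\leq\sqrt{2\pi s}\,A_d\W(S).
\end{equation}
Letting $\eps\to0$ then gives the theorem.

If $b_T$ vanishes at the limit points of $E-x_n$, then for every $y$,
$$\dist(y,Z(b_T))\leq\liminf_n\dist(y+x_n,E).$$
By Fatou's lemma, the average of $e^{-\dist(y,Z(b_T))^2/2s}$ over $B(0,R)$ is at least the infimum over $x$ of the averages of $e^{-\dist(y,E)^2/2s}$ over $B(x,R)$. Take expectations, use invariance, and let $R\to\infty$. This gives the first inequality in \eqref{chain}.

For the second, let $0<\eta<1$ and $u_\eta=\frac12\log(b_T+\eta^2)$. By \eqref{bT} and \eqref{bgrowth}, this function is continuous and plurisubharmonic, and
$$\log\eta\leq u_\eta(x+iy)\leq2\pi h_S(-y)+C$$
uniformly in $T$. Define $U_\eta$ and $w_\eta$ as in Lemma \ref{harnack}.

The function $\EE\,u_\eta(x+iy)$ is plurisubharmonic and independent of $x$, so it is a convex function $\mathcal R(y)$. Hence
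$$\Phi(t)=\EE\,U_\eta(0,t^2)=\int\mathcal R(ty)\,d\nu(y)$$
is convex for $t>0$, and $\Phi(t)\leq2\pi t\int h_S\,d\nu+C$. Consequently $\Phi'\leq2\pi\int h_S\,d\nu$. By \eqref{width},
\begin{equation}\label{upper}
\EE\,w_\eta(0,s)=\sqrt s\,\Phi'(\sqrt s)\leq\sqrt{2\pi s}\,A_d\W(S).
\end{equation}

Now fix $T\neq0$, $a\in Z(b_T)$ and $s'\in(0,s)$. Since $T^{1/2}\kappa_a=0$, we have
$$b_T(a+\zeta)^{1/2}\leq\|\kappa_{a+\zeta}-\kappa_a\|\leq C|\zeta|e^{C|\zeta|},$$
and so $U_\eta(a,\eta^2)\leq\log\eta+C$. On the other hand,
$$U_\eta(a,s')\geq\tfrac12(\log b_T)*p_{s'}(a)>-\infty,$$
because $\log b_T$ is subharmonic and not identically $-\infty$. By Lemma \ref{harnack}, $w_\eta(a,\cdot)$ is non-decreasing. For $\eta^2<s'$, it follows that
$$\log\frac1\eta-C'\leq U_\eta(a,s')-U_\eta(a,\eta^2)=\int_{\eta^2}^{s'}w_\eta(a,\tau)\frac{d\tau}{2\tau}\leq w_\eta(a,s')\log\frac{\sqrt{s'}}\eta,$$
with $C'$ independent of $\eta$. Hence $\liminf_{\eta\to0}w_\eta(a,s')\geq1$. Apply Lemma \ref{harnack} with $z=0$, let $s'\to0$, and optimize over $a$. We obtain
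$$\liminf_{\eta\to0}w_\eta(0,s)\geq e^{-\dist(0,Z(b_T))^2/2s}.$$
Together with \eqref{upper} and Fatou's lemma, this completes the proof of \eqref{chain}.
\end{proof}

\section{The sharpness of the results}\label{sharpsec}

\subsection{The hypothesis on the arcs}
Let $K=[-1,1]^d$ and
$$f(x)=\sum_{j=1}^d\cos(2\pi x_j)-d+\tfrac12\in\PW_\infty(K).$$
In the cube $[-\frac14,\frac14]^d$, the zero set of $f$ is a real-analytic radial graph over the unit sphere. It therefore contains a real-analytic arc $\gamma$, of arbitrarily large length, that passes through $d+1$ affinely independent points. The convex hulls of the arcs $\gamma+n$, $n\in\Z^d$, contain balls of a fixed radius, so their union is a sampling set for every convex body. The arcs themselves lie in $Z(f)$. Hence Theorems \ref{main} and \ref{twisted} fail for real-analytic arcs.

Next, replace each $\gamma+n$ by a polynomial arc within uniform distance $\delta/(1+|n|)$ of it, with $\delta$ small. The convex hulls still contain balls of a fixed radius. The union $\Gamma$ of the new arcs satisfies $f\in\NN(\Gamma)$, so it is not a sampling set for $K$. Hence the bound on the degrees cannot be dropped.

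\subsection{The constant in Theorem \ref{density}}
We use products of cosines, as in \cite{JM,JMV}. Let $v_1,\dots,v_n$ be pairwise non-parallel vectors spanning $\R^d$, and set
$$K=\sum_{j=1}^n[-v_j,v_j],\qquad f(x)=\prod_{j=1}^n\cos(2\pi\langle v_j,x\rangle)\in\PW_\infty(K).$$
By \eqref{width}, $A_d\W(K)=2\sum_j|v_j|$. The set $Z(f)$ consists of $n$ families of parallel hyperplanes, with surface densities $2|v_j|$. The $r$-neighborhoods of two different families overlap in a set of density $O(r^2)$. Therefore
$$\lim_{s\to0}\D_s^-(Z(f))=2\sum_j|v_j|=A_d\W(K).$$
So the constant cannot be lowered for these bodies, which include the cube. Nor can it be lowered for the Euclidean ball, which they approximate from inside.

Finally, for fixed $s$, the quantity $\D_s^-$ changes by $O(\eta)$ when $Z(f)$ is replaced by an $\eta$-dense subset. The examples can thus be taken to be unions of lines, or discrete sets.

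\end{document}
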